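\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\mean}[2]{\langle #1\rangle_{#2}}

\begin{document}
\title{Transcendence measures and the Nevanlinna characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Coman and Poletsky on
Bernstein, Bezout, doubling and Markov inequalities for polynomials
on the graph of an entire function $f$ of finite positive order. The
coefficients of a polynomial $P(z,w)$ are bounded in terms of
$P(z,f(z))$ by comparing the means of one subharmonic function over
two circles. Nothing has to be known about the preimages of points
under $f$, and neither covering surfaces nor Cartan's lemma are used.
When $f$ grows regularly, the same estimate gives the inequalities
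for all large degrees.
\end{abstract}
\maketitle

\section{Introduction}

Doubling inequalities compare the maxima of a polynomial on two
concentric balls of a variety. For algebraic varieties they go back
to Fefferman and Narasimhan \cite{FN}. On a transcendental curve one
has to face the fact that a polynomial with large coefficients can be
extremely small along the curve. Tijdeman \cite{Ti} treated the curve
$w=e^z$, and graphs of general entire functions were studied by Coman
and Poletsky in \cite{CP1}, \cite{CP2} and \cite{CP3}.

We keep their notation. Let $\Delta_r=\{|z|\le r\}$ and
$\Delta=\Delta_1$, and let $M(r,F)$ be the maximum of $|F|$ on
$\Delta_r$. For an entire function $f$ and a polynomial $P(z,w)$ we
write $P_f(z)=P(z,f(z))$. The {\it transcendence measures} of $f$ are
$$e_n=\sup\,\log\|P\|_{\Delta^2},\qquad m_n(r)=\sup\,\log M(r,P_f),$$
where $\|P\|_{\Delta^2}$ is the uniform norm on the unit bidisk and
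$P$ runs over the polynomials of degree at most $n$ with
$M(1,P_f)\le1$. We denote by $Z_n(r)$ the largest number of zeros,
with multiplicities, that $P_f$ can have in $\Delta_r$ when
$P\not\equiv0$ and $\deg P\le n$.

The purpose of this paper is to give a simple proof of the main
theorem of \cite{CP3}, which we state with explicit constants.

\begin{Theorem}\label{T:main}
Let $f$ be an entire function of order $\rho$, $0<\rho<\infty$, and
let
$$a=\frac{288\cdot4^\rho}{1-2^{-\rho/2}}\,.$$
There are integers $n_j\nearrow\infty$ and positive numbers
$\epsilon_j\to0$ such that, with $r_j=n_j^{1/\rho-\epsilon_j}$,
$$e_{n_j}\le\frac{3a}{\rho}\,n_j^2\log n_j,\qquad
m_{n_j}(r)\le an_j^2\log r,\quad1\le r\le r_j.$$
If $0<r\le r_j/5$ and $P\not\equiv0$ has degree at most $n_j$, then
$$Z_{n_j}(r)\le3an_j^2,\qquad
\frac{M(2r,P_f)}{M(r,P_f)}\le2^{an_j^2},\qquad
M(r,P_f')\le ean_j^2\,\frac{M(r,P_f)}{r}\,.$$
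\end{Theorem}

Since $r_j\to\infty$, for each fixed $r$ the last three inequalities
hold from some index $j_r$ on, which is how they are stated in
\cite[Theorem 1.1]{CP3}. Our constants are smaller than the ones
found there, which contain a factor exceeding $e^{300}$. The exponent
2 cannot be lowered, because $m_n(r)\ge\frac12(n^2+3n)\log r$ for
every transcendental $f$ \cite[Proposition 1.3]{CP1}.

We know of two earlier proofs, and both rest on the geometry of the
solutions of $f(z)=w$. In \cite{CP3}, Ahlfors' theory of covering
surfaces and results of Dufresnoy show that these solutions cannot be
covered by a few small disks, and this is inserted into an estimate
for $e_n$ from \cite{CP2}. Brudnyi \cite{Br1} works instead with the
valency of $f$, Cartan type inequalities and a geometric study of the
intersections of the graph with horizontal lines. His Theorem 2.5
covers more than we do: it allows several variables and arbitrary
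order, and its constants grow polynomially in $\rho$. Further
developments are in \cite{Br2}.

Our proof does not look at these solutions. We write
$P=\sum p_k(z)w^k$ and evaluate $P_f$ by Horner's rule. The
intermediate sums $q_k$ are entire functions, and if $P_f$ is small
then $\max|q_k|$ is roughly $\max|p_k|/\max\{1,|f|\}$. The means of
$\log\max|q_k|$ over circles increase with the radius. Hence the
Nevanlinna characteristic $T(r)$ of $f$ cannot increase much faster
than the means of $\log\max|p_k|$. So $P_f$ cannot be small on
$\Delta_t$ once $T(t)-T(t/2)\ge3n$.

Several ingredients are borrowed. Estimating a polynomial expression
in $f$ directly where $|f|\le1$, and through an equation where
$|f|>1$, is the device of Clunie's lemma \cite{Cl}. Our bound for the
$q_k$ is an analytic version of the classical fact that they are
integral over the ring generated by the $p_k$ when $P_f=0$. The plan
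of first bounding $P$ on a bidisk and then returning to the graph is
that of \cite{CP2} and \cite{Br1}. The passage from one doubling
inequality to the other inequalities is standard (see
\cite[\S6]{CP3} and \cite[\S2.1]{Br1}). The radii we select are a
weak form of P\'olya peaks (see \cite{E} and \cite{DS}).

Section \ref{S:char} recalls the textbook facts that we use. The
estimate for the coefficients is proved in Section \ref{S:coef}, and
in Section \ref{S:gen} we derive from it all five inequalities for an
arbitrary entire function. Section \ref{S:fin} selects the degrees
$n_j$ and completes the proof of Theorem \ref{T:main}. In Section
\ref{S:reg} we also recover the versions for all large degrees given
in \cite{CP3}.

\section{Characteristics of growth}\label{S:char}

We denote by $\mean{v}{r}$ the mean value of a function $v$ over the
circle $|z|=r$. If $v\not\equiv-\infty$ is subharmonic on
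$\mathbb C$, then $\mean{v}{r}$ and $\max_{\Delta_r}v$ are finite,
nondecreasing, convex functions of $\log r$ \cite[Theorem 2.6.8]{R}.
For $v=\log|F|$ this contains Hadamard's three circles theorem.

Given an entire function $f$, we put
$$u=\log^+|f|,\qquad m(r)=\max_{\Delta_r}u,\qquad T(r)=\mean{u}{r}.$$
Majorizing $u$ by its Poisson integral gives \cite[Theorem 1.6]{H}
\begin{equation}\label{e:Tm}
T(r)\le m(r)\le3T(2r).
\end{equation}
Thus the order of $f$ is
$\rho=\limsup_{r\to\infty}\log T(r)/\log r$.

Finally, a polynomial $p(z)\not\equiv0$ of degree at most $n$
satisfies
\begin{equation}\label{e:poly}
\log M(4r,p)\le\mean{\log|p|}{r}+n\log5.
\end{equation}
Indeed, after factoring $p$ it is enough to consider $p(z)=z-c$ and
$n=1$, and then (\ref{e:poly}) reads $4r+|c|\le5\max\{r,|c|\}$.

\section{Estimates for the coefficients}\label{S:coef}

The whole proof depends on the following lemma.

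\begin{Lemma}\label{L:coef}
Let $f$ be an entire function, and let $n\ge1$ and $t>0$ satisfy
\begin{equation}\label{e:hyp}
T(t)-T(t/2)\ge3n.
\end{equation}
If $P(z,w)=\sum_{k=0}^np_k(z)w^k$, where the $p_k$ are polynomials of
degree at most $n$, then
$$M(2t,p_k)\le e^{m(t)}M(t,P_f),\qquad0\le k\le n.$$
\end{Lemma}

\begin{proof}
We may assume that $P\not\equiv0$. Let
$$H=\max_kM(2t,p_k),\qquad B=\max\{H,\;e^{m(t)}M(t,P_f)\}.$$
It suffices to show that $H<B$. Consider the entire functions
$$q_k=\sum_{i=k}^np_if^{i-k},\quad0\le k\le n,\qquad q_{n+1}=0,$$
and the subharmonic function $v=\log\max_k|q_k|$. Since
$p_k=q_k-fq_{k+1}$, we have $v\not\equiv-\infty$ and
\begin{equation}\label{e:low}
\log|p_k|\le v+u+\log2.
\end{equation}

In the opposite direction, we claim that
\begin{equation}\label{e:up}
v+u\le\log((n+1)B)\quad\text{on }\Delta_t.
\end{equation}
At a point where $|f|\le1$ we have $u=0$, and $|q_k|\le(n+1)B$ by the
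definition of $q_k$. At a point where $|f|>1$ we have $e^u=|f|$, and
for $0\le k\le n$ we use the identity
$$fq_k=f^{1-k}P_f-\sum_{i=0}^{k-1}p_if^{i+1-k}.$$
The first term on the right has modulus at most $|fP_f|\le B$. Each
of the other $k$ terms has modulus at most $B$, as it contains no
positive power of $f$. This proves (\ref{e:up}).

Now choose $k$ with $M(2t,p_k)=H$. Using (\ref{e:poly}),
(\ref{e:low}), the monotonicity of the means of $v$, and
(\ref{e:up}), in this order, we get
\begin{align*}
\log H-n\log5\le\mean{\log|p_k|}{t/2}
&\le\mean{v}{t/2}+T(t/2)+\log2\\
&\le\mean{v}{t}+T(t/2)+\log2\\
&\le\log(2(n+1)B)-T(t)+T(t/2).
\end{align*}
As $2(n+1)\le4^n$ and $e^3>20$, it follows from (\ref{e:hyp}) that
$H\le20^ne^{-3n}B<B$.
\end{proof}

\section{Doubling inequalities and their consequences}\label{S:gen}

Once the coefficients are under control, we can bound $P_f$ on
$\Delta_{2t}$ by its maximum on $\Delta_t$. Convexity then carries
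this bound to all smaller disks.

\begin{Theorem}\label{T:gen}
Let $f$ be an entire function, let $n\ge1$ and $t\ge1$ satisfy
(\ref{e:hyp}), and put $N=4n\,m(2t)$. Then
$$e_n\le N\log(2t),\qquad m_n(r)\le N\log r,\quad1\le r\le t.$$
If $0<r\le t/5$ and $P\not\equiv0$ has degree at most $n$, then
$$Z_n(r)\le3N,\qquad\frac{M(2r,P_f)}{M(r,P_f)}\le2^N,\qquad
M(r,P_f')\le eN\,\frac{M(r,P_f)}{r}\,.$$
\end{Theorem}

\begin{proof}
Let $P\not\equiv0$, $\deg P\le n$ and $F=P_f$. By Lemma \ref{L:coef},
if $|z|\le2t$ and $|w|\le e^{m(2t)}$ then
$$|P(z,w)|\le(n+1)\,e^{(n+1)m(2t)}M(t,F)\le2^NM(t,F).$$
For the last step note that $m(2t)\ge T(t)\ge3n$, so
$n+1\le e^{m(2t)/3}$, and that $n+4/3\le4n\log2$. The set of these
points $(z,w)$ contains $\Delta^2$ and the graph of $f$ over
$\Delta_{2t}$. Hence $F\not\equiv0$ and
\begin{equation}\label{e:two}
\|P\|_{\Delta^2}\le2^NM(t,F),\qquad M(2t,F)\le2^NM(t,F).
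\end{equation}
As $\log M(r,F)$ is convex in $\log r$, the second inequality implies
\begin{equation}\label{e:slope}
M(R,F)\le(R/r)^NM(r,F),\qquad0<r\le R\le t.
\end{equation}
This contains the estimate for $m_n$ and the doubling inequality.
Together with (\ref{e:two}) it gives
$\|P\|_{\Delta^2}\le(2t)^NM(1,F)$, which is the estimate for $e_n$.

Let $0<r\le t/5$. Cauchy's estimate on disks of radius $r/N\le r$ and
(\ref{e:slope}) yield
$$M(r,F')\le\frac Nr\,M\Big(r+\frac rN,F\Big)\le\frac{eN}r\,M(r,F).$$
To count the zeros, take $z_0\in\Delta_r$ with $|F(z_0)|=M(r,F)$. If
$F$ has $Z$ zeros in $\Delta_r$, they all lie within distance $2r$ of
$z_0$. Jensen's formula in the disk $|z-z_0|\le4r$ gives
$2^Z\le M(5r,F)/M(r,F)\le5^N$, so $Z\le3N$.
\end{proof}

\section{Functions of finite positive order}\label{S:fin}

To obtain $N=O(n^2)$ we need radii $t$ at which $m(2t)$ is comparable
to $T(t)-T(t/2)$. They are supplied by the next lemma.

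\begin{Lemma}\label{L:peak}
If $f$ has order $0<\rho<\infty$, then there are arbitrarily large
$t$ such that
$$T(t)\ge t^{\rho/2},\qquad T(t/2)\le2^{-\rho/2}\,T(t),\qquad
T(4t)\le4^{\rho+1}\,T(t).$$
\end{Lemma}

\begin{proof}
For $\delta>0$ let $\psi(r)=r^{\rho/2}+\delta r^{\rho+1}$. The
continuous function $T/\psi$ tends to $0$ at infinity, so it attains
its maximum $K$ on $[1,\infty)$ at some point $t$. Since
$T(r)/r^{\rho/2}$ is unbounded on $[1,\infty)$, we have $K\to\infty$
as $\delta\to0$. From $T(t)\ge Kt^{\rho/2}$ we see that $t\to\infty$
and that the first inequality holds for small $\delta$. The other two
follow from $T(r)/T(t)\le\psi(r)/\psi(t)$, with $r=t/2\ge1$ and
$r=4t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $\eta=1-2^{-\rho/2}$. Take a sequence $t_j\to\infty$ from Lemma
\ref{L:peak}, and let $n_j$ be the integer part of $\eta T(t_j)/3$.
Passing to a subsequence, we may assume that $t_j\ge2$ and
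$2\le n_1<n_2<\cdots$. Then
$$T(t_j)-T(t_j/2)\ge\eta T(t_j)\ge3n_j,\qquad T(t_j)\le6n_j/\eta.$$
So Theorem \ref{T:gen} applies to $n_j$ and $t_j$, and by
(\ref{e:Tm})
$$N=4n_j\,m(2t_j)\le12n_jT(4t_j)\le12\cdot4^{\rho+1}n_jT(t_j)
\le an_j^2.$$

It remains to compare $t_j$ with $n_j$. Since
$t_j^{\rho/2}\le6n_j/\eta$, we have $\log(2t_j)\le(3/\rho)\log n_j$
after discarding finitely many $j$. Since $n_j\le T(t_j)$ and $f$ has
order $\rho$, the positive numbers
$$\epsilon_j=\max\Big\{\frac1j\,,\;
\frac1\rho-\frac{\log t_j}{\log n_j}\Big\}$$
tend to $0$, and $r_j=n_j^{1/\rho-\epsilon_j}\le t_j$. All five
inequalities now follow from Theorem \ref{T:gen}.
\end{proof}

\section{Functions of regular growth}\label{S:reg}

The restriction to a subsequence of degrees came only from Lemma
\ref{L:peak}. It disappears when a suitable radius is available for
every degree.

\begin{Theorem}\label{T:all}
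Let $f$ have order $0<\rho<\infty$, and let $b,c,\gamma>0$. Suppose
that for every large $n$ there is a radius $t$ with
\begin{equation}\label{e:all}
T(t)-T(t/2)\ge3n,\qquad m(2t)\le bn^{1/\gamma},\qquad t\le n^c.
\end{equation}
Then the inequalities of Theorem \ref{T:main} hold for all large $n$
and some $\epsilon_n\to0$, with $an_j^2$ replaced by
$4bn^{1+1/\gamma}$ and the factor $3/\rho$ replaced by $2c$.
\end{Theorem}

\begin{proof}
In Theorem \ref{T:gen} we have $N\le4bn^{1+1/\gamma}$, and
$\log(2t)\le2c\log n$ for large $n$. As $n\le T(t)$, the numbers
$\epsilon_n$ can be defined as in Section \ref{S:fin}.
\end{proof}

This covers two classes considered in \cite{CP3}. To describe the
second one, let $S(r)$ be the integral of
$\pi^{-1}|f'|^2(1+|f|^2)^{-2}$ over $\Delta_r$.

\begin{Corollary}\label{C:all}
Let $f$ have finite positive order. The hypothesis of Theorem
\ref{T:all} holds, for suitable $b$ and $c$, in each of the following
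cases:

(i) $\gamma=1$, and there are $A_1,A_2,\lambda>1$ such that
$A_1m(r)\le m(\lambda r)\le A_2m(r)$ for all large $r$;

(ii) there are $\alpha,\beta,C>0$ such that for every large $n$ some
$R$ satisfies
$$8n\le S(R)\le(n/\beta)^{1/\gamma},\qquad R^\alpha\le S(R),\qquad
m(4R)\le CS(R).$$
\end{Corollary}

\begin{proof}
(i) Iterating the assumption, we find an integer $l\ge1$ and
constants $A,\alpha>0$ such that for large $t$
$$m(2^{-l}t)\le m(t/2)/6,\qquad t^\alpha\le m(2t)\le A\,m(t/2).$$
By (\ref{e:Tm}), $T(2^{-l}t)\le T(t)/2$. The function
$D(t)=T(t)-T(t/2)$ is continuous, and it is nondecreasing by
convexity. Therefore $T(t)/2\le T(t)-T(2^{-l}t)\le lD(t)$, and
$$t^\alpha\le m(2t)\le3AT(t)\le6AlD(t).$$
For large $n$ we can thus choose $t$ with $D(t)=3n$, and
(\ref{e:all}) holds with $b=18Al$ and $c=2/\alpha$.

(ii) By the Ahlfors--Shimizu formula \cite[\S1.5]{H}, $T(r)$ differs
from $\log^+|f(0)|+\int_0^rS(x)\,dx/x$ by at most $\frac12\log2$.
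Hence
$$T(2R)-T(R)\ge(S(R)-1)\log2\ge3n,$$
and $t=2R$ satisfies (\ref{e:all}) for large $n$, with
$b=C\beta^{-1/\gamma}$ and $c=2/(\alpha\gamma)$.
\end{proof}

Case (i) is the class of \cite[Theorem 7.1]{CP3}. It contains the
transcendental functions $\sum g_ie^{h_i}$, where $g_i$ and $h_i$ are
polynomials, as well as $(z-1)\zeta(z)$ (see \cite[\S\S7, 8]{CP3}).
The inequalities in (ii) are part of the definition of a covering
system of admissible intervals \cite[\S4]{CP3}, so all functions with
such a system are included.

\end{document}
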